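\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Lipschitz bijections from arbitrary sets to the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much distances must be stretched when an arbitrary subset of the hypercube is mapped onto a cube of the same size. Fix $\eps>0$ and let $1\le k\le(1-\eps)n$.
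(1) Every subset of $\{0,1\}^n$ of size $2^{n-k}$ has a bijection onto $\{0,1\}^{n-k}$ with Lipschitz constant $O(\log n/\log(2n/k))$.
(2) This is best possible for every $k$. In particular, a bounded constant suffices for all sets exactly when $k\le n^{1-\Omega(1)}$, and for sets of size $2^{n/2}$ the optimal constant is $\Theta(\log n)$.
(3) More generally, for injections into a cube with $r<k$ spare coordinates, the optimal constant has order $\log(2n/(r+1))/\log(2n/k)$.
\end{abstract}

\section{Introduction}

Write $Q_n=\{0,1\}^n$, with Hamming weight $|x|$ and Hamming distance $\dist(x,y)$. For $A\subseteq Q_n$, a map $\phi:A\to Q_m$ is \emph{$L$-Lipschitz} if $\dist(\phi(x),\phi(y))\le L\dist(x,y)$ whenever $x,y\in A$. A Lipschitz bijection from $A$ to a cube names the elements of $A$ with the fewest possible bits, while giving similar names to similar elements. In this paper we find the order of the best Lipschitz constant that can be guaranteed from the size of $A$ alone. Throughout, $\log$ is to base 2 and $\ln$ is the natural logarithm.

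\subsection{Bijections from a set to the cube}

Several sets that look very unlike a cube are known to have Lipschitz bijections onto one. Answering a question of Lovett and Viola, Benjamini, Cohen and Shinkar \cite{BCS} proved that the Hamming ball of density $1/2$ is $O(1)$-bi-Lipschitz equivalent to $Q_{n-1}$. Rao and Shinkar \cite{RS} extended the study to boolean functions, and found an $O(1)$-Lipschitz mapping from Majority to Dictator. Johnston and Scott \cite{JS} proved that a random set of density $1/2$ is, with high probability, $O(1)$-bi-Lipschitz equivalent to $Q_{n-1}$. For an arbitrary set of density $1/2$, Boczkowski and Shinkar \cite{BS} gave a bijection with a half-cube which moves points by $O(\sqrt n)$ on average.

There is no general theorem giving Lipschitz bijections from the cube to $A$: a single point far from the rest of $A$ forces a constant of order $n$ (see \cite{BS}). In the other direction no such obstruction is apparent.

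\begin{question}
Does every large subset of the hypercube, of size a power of two, have an $O(1)$-Lipschitz bijection onto a cube? If not, how large must the constant be?
\end{question}

We will also allow the target to have $r$ spare coordinates, so that bijections are the case $r=0$. Our first result applies to every set.

\begin{theorem}\label{thm:upper}
Fix $\eps\in(0,1)$, and let $0\le r<k\le(1-\eps)n$ be integers. Every $A\subseteq Q_n$ with $|A|=2^{n-k}$ has an injection into $Q_{n-k+r}$ with Lipschitz constant
\[O_\eps\left(\frac{\log(2n/(r+1))}{\log(2n/k)}\right).\]
\end{theorem}

Thus every set of density $2^{-k}$ with $k\le n^{0.99}$ has an $O(1)$-Lipschitz bijection onto a cube.

\subsection{Sets that need a large constant}

In information theory, Lipschitz encodings are called smooth or update-efficient. For \emph{linear} encodings of independent biased bits, a bound of Gallager \cite{Gal} (see also \cite{SU}) shows that coming within $\gamma n$ bits of the entropy requires a Lipschitz constant $\Omega(\log(1/\gamma))$. Montanari and Mossel \cite{MM} showed that non-linear maps can avoid this obstruction: they reach the entropy rate with a bounded constant for a dense set of i.i.d.\ sources. See \cite{VT} for schemes with local updates, and \cite{WG} for bounds on the rate of a source code in terms of its stability parameters.

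One might therefore hope that non-linear maps achieve a bounded constant for all sets of size $2^{\Omega(n)}$, and comparing the sizes of balls does not rule this out. Our second result shows that it is false. For the worst sets, a bound like Gallager's holds for all maps.

\begin{theorem}\label{thm:lower}
Fix $\eps\in(0,1)$, and let $1\le k\le(1-\eps)n$. There is a set $A\subseteq Q_n$ with $|A|=2^{n-k}$ such that, for every $0\le r<k$, every injection from $A$ to $Q_{n-k+r}$ sends some two adjacent points of $A$ to points at distance
\[\Omega_\eps\left(\frac{\log(2n/(r+1))}{\log(2n/k)}\right).\]
\end{theorem}

The two theorems match for all values of the parameters. Taking $r=0$ answers the question above.

\begin{corollary}
Let $L(n,k)$ be the least $L$ such that every subset of $Q_n$ of size $2^{n-k}$ has an $L$-Lipschitz bijection onto $Q_{n-k}$. For $1\le k\le(1-\eps)n$,
\[L(n,k)=\Theta_\eps\left(\frac{\log n}{\log(2n/k)}\right).\]
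\end{corollary}

Section \ref{sec:upper} contains the proof of Theorem \ref{thm:upper}, and Section \ref{sec:lower}, which can be read independently, contains the proof of Theorem \ref{thm:lower}. Section \ref{sec:open} lists some open problems. Both theorems are trivial for bounded $n$, so we always take $n$ to be large in terms of $\eps$.

\section{Injections from an arbitrary set to the cube}\label{sec:upper}

We identify $Q_n$ with $\F_2^n$, and note that a matrix with at most $w$ ones in each column is $w$-Lipschitz. A vector of $n$ independent Bernoulli$(j/n)$ bits has weight $j$ with probability at least $1/(n+1)$. So any event is at most $n+1$ times as likely for a uniformly random vector of weight $j$ as for the Bernoulli vector. We call this the \emph{Bernoulli comparison}.

\begin{proof}[Sketch proof of Theorem \ref{thm:upper}]
It is enough to find a Lipschitz map whose fibres all have polynomial size (Lemma \ref{lem:poly}). We first apply a sparse linear map, which cuts $A$ into pieces. We then hash the pieces with random boolean functions of small blocks of coordinates. This works if points of the same piece agree on few blocks, and no pattern on a few blocks is too popular in any piece (Lemma \ref{lem:hash}).

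The main difficulty is to obtain the latter property for \emph{every} piece. When $k$ is much smaller than $n$, Fourier analysis only gives it outside an exponentially small exceptional set. We then take a second, independent quotient, which merges the pieces in such a way that the exceptional set is negligible in each merged piece.
\end{proof}

The first lemma uses the fact that a random linear map distributes a set almost evenly over all its fibres, as shown by Dhar and Dvir \cite{DD}. We prove the form we need with the potential function of Guruswami, H{\aa}stad, Sudan and Zuckerman \cite{GHSZ}, which was applied to hashing by Jaber, Kumar and Zuckerman \cite{JKZ}.

\begin{lemma}\label{lem:poly}
Fix $a\ge1$. Suppose that $A\subseteq Q_n$ has $|A|\le2^m$, and that $h:A\to Q_m$ is $L$-Lipschitz, where $L\ge1$, and has fibres of size at most $m^a$. Then there is an $O_a(L)$-Lipschitz injection from $A$ to $Q_m$.
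\end{lemma}

\begin{proof}
We may assume $m$ is large. Let $d=\floor{\frac13\log m}$, and choose an integer $t=O_a(1)$ with $K:=2^{td}\ge64m^{2a+3}$. Choose $v_1,\dots,v_{td}\in Q_m$ independently and uniformly.

Label coordinate $i$ by $((v_1)_i,\dots,(v_d)_i)\in\F_2^d$. With probability $1-o(1)$, each label occurs at least $2^d$ times. In that case consider the following $m-d$ linear forms. First order the coordinates with each label, and take the sums of consecutive ones. Next, for each label $g$ that is not a unit vector, take the sum of one coordinate labelled $g$ and one labelled $e_j$ for each $j$ with $g_j=1$, using no coordinate in two forms of this second kind. These forms define a $3$-Lipschitz surjection onto $Q_{m-d}$ with kernel $\langle v_1,\dots,v_d\rangle$. The images of the remaining $v_i$ are independent and uniform, so we can repeat the argument. Hence, with probability $1-o(1)$, the span of all the $v_i$ is the kernel of a $3^t$-Lipschitz linear surjection $P:Q_m\to Q_{m-td}$.

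Choose $f:Q_m\to[0,m^a]$ with mean 1 and $f(y)\ge|h^{-1}(y)|$. Put $f_0=f-1$ and $f_i(y)=f_{i-1}(y)+f_{i-1}(y+v_i)$. For $\theta>0$ let $\Gamma_i=\E_y e^{\theta f_i(y)}$. The expectation of $\Gamma_i$ over $v_i$ is $\Gamma_{i-1}^2$, so Jensen's inequality and Hoeffding's lemma give
\[\E\ln\Gamma_{td}\le K\ln\Gamma_0\le K\theta^2m^{2a}.\]
As $\theta\max f_{td}\le m+\ln\Gamma_{td}$, optimising $\theta$ gives $\E\max f_{td}\le2m^a\sqrt{mK}$. The same holds for $-f_{td}$, and both maxima are non-negative. Thus $\E\max|f_{td}|\le K/(2m)$, and we can fix $P$ so that the sum of $f$ over each fibre of $P$ is within $K/m$ of $K$.

It follows that, for $U\subseteq Q_{m-td}$, at most $K(|U|+\min\{|U|,|U^c|\}/m)$ points $x\in A$ have $Ph(x)\in U$. At least $\min\{|U|,|U^c|\}$ edges leave $U$, so this is at most $K$ times the size of the closed neighbourhood of $U$. By Hall's theorem there is an injection $x\mapsto(y(x),z(x))$ from $A$ to $Q_{m-td}\times[K]$ with $\dist(y(x),Ph(x))\le1$.

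Finally, the Hamming code of length $2^d-1$ has codimension $d$, covering radius 1 and a basis of vectors of weight 3. Using $t$ copies on disjoint sets of coordinates, and the identity on the other coordinates, we get a $3$-Lipschitz linear injection $G:Q_{m-td}\to Q_m$ whose image has coset representatives $u_1,\dots,u_K$ of weight at most $t$. The map $x\mapsto Gy(x)+u_{z(x)}$ is injective, with Lipschitz constant at most $3(3^tL+2)+2t$.
\end{proof}

Given \emph{blocks} $B_1,\dots,B_s\subseteq[n]$ and $U\subseteq[s]$, write $x_U$ for the restriction of $x$ to $\bigcup_{j\in U}B_j$. Condition (ii) below is a form of the blockwise density used in \cite{GLMWZ}.

\begin{lemma}\label{lem:hash}
Let $r\le n/100$, $s\le2n$ and $\ell$ be positive integers, and suppose that $\beta\ge8\log(2n/r)$ and $\beta^2\ell\ge100n$. Let $\mathcal P$ be a family of at most $2^n$ subsets of $Q_n$ such that, for each $P\in\mathcal P$,
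\begin{enumerate}
\item[(i)] distinct points of $P$ agree on at most $\ell$ blocks, and
\item[(ii)] $|\{x\in P:x_U=z\}|\le2^{s-3r-\beta|U|}$ for all $z$ and all $U\subseteq[s]$ with $|U|\le\ell$.
\end{enumerate}
Then there is a map $F:Q_n\to Q_s$, whose $j$th bit depends only on the coordinates in $B_j$, which is at most $4n$-to-one on every $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Let the bits of $F$ be independent, uniformly random functions of their blocks, and put $t_0=\ceil{4n/r}$. Consider a sequence $x^1,\dots,x^t$ of distinct points of some $P\in\mathcal P$, with $1\le t\le t_0$. Let $a_i$ be the number of blocks on which $x^i$ agrees with some earlier point, and let $b_i=\min\{a_i,\ell\}$. The \emph{cost} of the sequence is $\sum_i(r+\beta b_i/4)$. The sequence is \emph{tame} if $a_i\le\beta\ell/4$ for every $i$, in which case $a_i\le\beta b_i/4$.

The probability that $F$ takes a given value on the whole sequence is $\prod_i2^{a_i-s}$. Given the earlier points, (ii) shows that at most $\binom sb t_0^b2^{s-3r-\beta b}$ choices of $x^i$ have $b_i=b$. Summing over the choices with $a_i\le\beta\ell/4$, we get
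\[\sum_{x^i}2^{a_i-s}\,2^{r+\beta b_i/4}\le2^{-2r}\left(1+t_02^{-\beta/2}\right)^s\le2^{-2r}e^{r/2}\le\frac12.\]
So the sum of $2^{\text{cost}}$ over all tame sequences on which $F$ is constant has expectation at most $2^{n+s}\le2^{3n}$. Fix $F$ so that no such sequence has cost $4n$ or more.

Suppose that $F$ is constant on a set $Y\subseteq P$ of size $t_0$. Call a set \emph{crowded} if it has a point $x$ for which there are more than $\beta\ell/4$ blocks on which $x$ agrees with some other point of the set. An ordering of $Y$ has cost at least $4n$, so it is not tame, and $Y$ is crowded. Take a minimal crowded subset of $Y$, with its point $x$. Delete one point other than $x$, and order what remains with $x$ first. By minimality this sequence is tame.

By (i), the point $x$ still shares at least $\beta\ell/4-\ell\ge\beta\ell/5$ blocks with the later points, and it shares at most $b_i$ with $x^i$. The cost is therefore at least $\beta^2\ell/20\ge5n$, a contradiction.
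\end{proof}

We also need a sparse expanding matrix, from an ensemble similar to Gallager's \cite{Gal}.

\begin{lemma}\label{lem:matrix}
There is $\delta_0>0$ such that the following holds for large $n$ and all integers $1000\le w\le\log^2n$. There is an invertible $n\times n$ matrix $M$ over $\F_2$, with at most $4w+1$ ones in each column, such that whenever $1\le|x|=i\le\delta_0n$, both $j=|Mx|$ and $j=|M^{\mathsf T}x|$ satisfy
\begin{equation}\label{eq:expand}
\min\{wi,n/200\}\le j\le3n/4\qquad\text{and}\qquad\binom nj\ge\binom ni^{100}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_0$ be the sum of $W=4w$ independent random permutation matrices. Then $M_0x$ is a sum of $W$ independent uniform vectors of weight $i$.

If $Wi\le n/64$, reveal their $Wi$ ones in turn. Each falls on a coordinate already visited with conditional probability at most $2Wi/n$. If fewer than $wi$ do so, then $2wi\le|M_0x|\le n/64$. The probability that this fails for some $x$ of weight $i$ is at most
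\[\binom ni2^{Wi}(2Wi/n)^{wi}\le\left(32eW(32Wi/n)^{w-1}\right)^i\le100^{-i}.\]

If $Wi>n/64$, apply the Bernoulli comparison to each summand, losing a factor $(n+1)^W=2^{o(n)}$. The bits of the sum become independent with mean $\frac12(1-(1-2i/n)^W)\in[1/66,1/2]$. So $n/100\le|M_0x|\le2n/3$ except with probability $2^{-\Omega(n)}$, and for small $\delta_0$ we can take a union bound over $x$.

The same estimates hold for $M_0^{\mathsf T}$, so we can fix $M_0$ satisfying all of them. Now $\det(M_0+\operatorname{diag}(u))$ is a non-zero multilinear polynomial in $u$, so adding a suitable diagonal matrix gives an invertible matrix $M$. This changes each weight by at most $i$, which gives the first part of \eqref{eq:expand}. For small $\delta_0$ we then have
\[\binom nj\ge\binom n{1000i}\ge\left(\frac n{1000i}\right)^{1000i}\ge\left(\frac{en}i\right)^{100i}\ge\binom ni^{100}.\qedhere\]
\end{proof}

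\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $r_0$ for the number of spare coordinates in the theorem, and put
\[m=n-k,\quad r=\max\{1,\floor{r_0/100}\},\quad q=\log(2n/k),\quad\lambda=\log(2n/r).\]
Then $1\le q\le\lambda=O(\log(2n/(r_0+1)))$. We will construct an $O(\lambda/q)$-Lipschitz map from $A$ to a cube of dimension $m+6r+O(\log n)$, with fibres of size at most $4n$. Deleting $O(\log n)$ coordinates, or padding with zeros, gives a map to $Q_{m+r_0}$ with fibres of size $n^{O(1)}$. The theorem then follows from Lemma \ref{lem:poly}.

Choose constants
\[1/C\ll1/q_0\ll\alpha\ll\delta\ll\eta\ll\eps,\delta_0,\]
each sufficiently small in terms of those to its right. In particular, a ball of radius $\eta n$ has at most $2^{\eps n/2}$ points, and so contains at most a $2^{-\eps n/2}$ fraction of $A$. Let $M$ be given by Lemma \ref{lem:matrix} with $w=\ceil{C\lambda/q}$.

\medskip\noindent\emph{The linear map.}
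We define a random linear surjection $R:Q_n\to Q_{n-D}$ in one of two ways.

\emph{Case I: $q\le q_0$.} Let $R$ be the projection onto a random set of $\floor{\delta n}$ coordinates.

\emph{Case II: $q>q_0$.} Fix an odd integer $p$ with $\delta q/40\le p\le\delta q/30$. A \emph{random contraction} of $Q_{n'}$ is the following map. Permute the coordinates uniformly at random, cut them into $\floor{n'/p}$ parts, and output the sums of consecutive coordinates within each part. Here all parts have size $p$ except the last, whose size lies in $[p,2p)$. This is a $2$-Lipschitz surjection, and its kernel consists of the vectors that are constant on each part. Let $R=R_2R_1$, where $R_1$ and $R_2$ are independent random contractions of $Q_n$ and $Q_{n_1}$, with $n_1=n-\floor{n/p}$. Then $n/p\le D\le2n/p$.

In both cases $n/(2q)\le D=O(n/q)$. Let $\pi$ be an independent random permutation matrix, and put $T=RM\pi$ and $V=\ker T$. Thus $\dim V=D$, and $T$ is $O(\lambda/q)$-Lipschitz.

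\medskip\noindent\emph{The blocks.}
Put
\[s=D-k+5r+\ceil{2\log n},\qquad b=\ceil{C\lambda},\qquad\ell=\ceil{4D/(\alpha b)},\qquad\beta=\alpha\eps b/100.\]
We have $0<s\le2D$ and $4D\le\alpha b\ell\le5D$. As $C$ is large, $\beta\ge8\lambda$ and $\beta^2\ell\ge100n$. We will often use
\begin{equation}\label{eq:sums}
\sum_{i=0}^n\binom ni2^{-\lambda i}\le e^{r/2}\qquad\text{and}\qquad\sum_{U\subseteq[s]}2^{-\beta|U|}\le2^r.
\end{equation}
Independently of $\pi$ and $R$, draw $sb$ coordinates in turn, each uniformly from those drawn fewer than $\ceil{sb/(\alpha n)}$ times so far. Let $B_j$ be the set of coordinates in the $j$th run of $b$ draws. Each coordinate lies in $O(\lambda/q)$ blocks. At most $\alpha n$ coordinates are ever unavailable, so
\begin{equation}\label{eq:miss}
\P(v_U=0)\le(1-\alpha)^{b|U|}\le2^{-\alpha b|U|}\qquad\text{whenever }|v|\ge2\alpha n.
\end{equation}

\begin{claim}\label{cl:kernel}
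With probability at least $7/8-o(1)$, the set $V_0=\{v\in V:|v|<2\alpha n\}$ is a subspace of dimension at most $r+3$.
\end{claim}

\begin{proof}
Fix $\pi$. Let $1\le|x|=i\le4\alpha n$, and let $j=|M\pi x|$. In Case I,
\[\P(Tx=0)\le(1-j/n)^{\floor{\delta n}}\le e^{-\delta j/2}.\]
By \eqref{eq:expand} this is at most $2^{-\lambda i}+e^{-\delta n/400}$, and it is at most $e^{-\delta n/400}$ if $i\ge2\alpha n$.

In Case II we count the vectors $y\in\ker R$ of weight $j$. The vector $R_1y$ has weight at most $2j$, so its support is a union of at most $2j/p$ parts of $R_2$. Two such $y$ with the same image under $R_1$ differ on a union of at most $2j/p$ parts of $R_1$. In each case the number of unions is at most $(n/j)^{2j/p}(1+j/n)^{n/p}\le(en/j)^{2j/p}$. As $n/j\ge4/3$ and $p\ge40$, the number of $y$ is at most $(n/j)^{20j/p}\le\binom nj^{1/2}$. The law of $\ker R$ is invariant under permutations, so
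\[\P(Tx=0)\le\binom nj^{-1/2}\le\binom ni^{-50}.\]

Summing over $x$ in either case, we find that $\E|V_0|\le e^{r/2}+o(1)\le2^r$, and that with probability $1-o(1)$ no vector of $V$ has weight in $[2\alpha n,4\alpha n]$. On the latter event $V_0$ is closed under addition. The claim follows from Markov's inequality.
\end{proof}

Let $\mathcal K_j(y)$ be the average of $(-1)^{\chi\cdot y}$ over all $\chi$ of weight $j$. Let $\omega_j=\E\,\mathcal K_j(x+x')^2$, where $x$ and $x'$ are independent and uniform in $A$.

\begin{claim}\label{cl:fourier}
$\sum_{|v|\le\delta n}\omega_{|M^{\mathsf T}v|}^{1/4}\le n2^r$.
\end{claim}

\begin{proof}
The term $v=0$ equals 1. Let $i=|v|\ge1$ and $j=|M^{\mathsf T}v|$.

Consider Case I. If $\eta n\le|y|\le(1-\eta)n$, choose $\ceil{\eta n}$ disjoint pairs of coordinates, each containing a 0 and a 1 of $y$. Swapping the entries of $\chi$ in the first pair where they differ changes the sign of $(-1)^{\chi\cdot y}$. So $|\mathcal K_j(y)|$ is at most the probability that $\chi$ is constant on every pair. By the Bernoulli comparison and $j\le3n/4$, this is at most $(n+1)e^{-\eta j/2}$. Hence $\omega_j\le(n+1)e^{-\eta j/2}+2^{1-\eps n/2}$, and \eqref{eq:expand} gives
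\[\omega_j^{1/4}\le(n+1)^{1/4}\left(2^{-\lambda i}+e^{-\eta n/1600}\right)+2^{1-\eps n/8}.\]
Now sum over $v$, using \eqref{eq:sums} and $\delta\ll\eta$.

In Case II we use the usual proof of the level-$j$ inequalities \cite[Chapter 9]{OD}. For fixed $x'$, the function $x\mapsto\mathcal K_j(x+x')$ has degree $j$ and mean square $1/\binom nj$ on $Q_n$. For $a\ge1$, H\"older's inequality and the hypercontractive inequality $\|f\|_{2a}^2\le(2a-1)^{\deg f}\|f\|_2^2$ give
\[\omega_j\le2^{k/a}(2a-1)^j\Big/\binom nj.\]
If $j\le\sqrt{kn}$, then $j\ge wi$ by \eqref{eq:expand}, and taking $a=\max\{1,k/j\}$ gives
\[\omega_j\le(4\max\{k,j\}/n)^j\le2^{-qj/4}\le2^{-4\lambda i}.\]
Otherwise $j\ge5k$, so $\binom nj\ge(4/3)^j\ge4^k$, and taking $a=1$ gives $\omega_j\le\binom nj^{-1/2}\le\binom ni^{-50}$. The claim again follows from \eqref{eq:sums}.
\end{proof}

For $|U|\le\ell$ and a pattern $z$, define $g_{U,z}:Q_n\to\R$ by
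\[g_{U,z}(M\pi x)=2^k\,\mathbf 1[x\in A,\ x_U=z].\]
Let $\bar g_{U,z}$ be obtained by averaging $g_{U,z}$ over the cosets of $\ker R$. Then
\begin{equation}\label{eq:count}
|\{x\in A:Tx=Ry,\ x_U=z\}|=2^{D-k}\,\bar g_{U,z}(y).
\end{equation}
Our aim is to show that
\begin{equation}\label{eq:goal}
\bar g_{U,z}(y)\le32n\,4^r2^{-\beta|U|}\qquad\text{for all $y$, $z$ and $|U|\le\ell$}.
\end{equation}
Write $\hat g(v)=\E_yg(y)(-1)^{v\cdot y}$, and let $X_U=\max_z\sum_{|v|\le\delta n}|\hat g_{U,z}(v)|$.

\begin{claim}\label{cl:low}
With probability at least $7/8$, we have $X_U\le16n\,4^r2^{-\beta|U|}$ for all $|U|\le\ell$.
\end{claim}

\begin{proof}
We have $\hat g_{U,z}(v)=\E_{x\in A}\mathbf 1[x_U=z](-1)^{\chi\cdot x}$, where $\chi=\pi^{\mathsf T}M^{\mathsf T}v$. This $\chi$ is a uniform vector of weight $j=|M^{\mathsf T}v|$, independent of the blocks. By Cauchy--Schwarz and \eqref{eq:miss},
\[\E\sum_z\hat g_{U,z}(v)^2=\E_{x,x'\in A}\big[\P((x+x')_U=0)\,\mathcal K_j(x+x')\big]\le\left(2^{-\alpha b|U|}+2^{-\eps n/2}\right)^{1/2}\omega_j^{1/2}.\]
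As $\alpha b|U|\le5n$, both terms in the last bracket are at most $2^{-10\beta|U|}$. Taking square roots and applying Claim \ref{cl:fourier} gives $\E X_U\le2n2^r2^{-2\beta|U|}$. By \eqref{eq:sums}, the sum $\sum_U2^{\beta|U|}X_U$ has expectation at most $2n4^r$, and we apply Markov's inequality.
\end{proof}

In Case I, averaging over $\ker R$ removes every character of weight greater than $\delta n$. So $\bar g_{U,z}\le X_U$, and \eqref{eq:goal} follows. In Case II we must deal with these characters.

\begin{claim}\label{cl:high}
In Case II, with probability at least $7/8-o(1)$, we have $\bar g_{U,z}\le X_U+2^{1-k}$ everywhere, for all $z$ and $|U|\le\ell$.
\end{claim}

\begin{proof}
Fix $\pi$ and the blocks. Take the part of the Fourier expansion of $g_{U,z}$ with $|v|>\delta n$ and average it over the fibres of $R_1$. This gives a function $g^*_{U,z}$ on $Q_{n_1}$. A character $v$ survives only if it has even weight on every part. As $p$ is odd, the Bernoulli comparison bounds the probability of this by $(n+1)(1-\delta)^{n/p-2}$.

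Let $E\subseteq Q_{n_1}$ be the set where $|g^*_{U,z}|>2^{-k}$ for some $z$ and some $|U|\le\ell$. Since $\sum_z\|g_{U,z}\|_2^2=2^k$, Parseval's identity shows that the expected density of $E$ is at most
\[8^k(n+1)(1-\delta)^{n/p-2}\sum_{i\le\ell}\binom si.\]
Here $k=2n2^{-q}$, $s\le4n/p$ and $\ell\le10n/(\alpha Cp)$. So $8^k$ and the final sum are each at most $2^{\delta n/(10p)}$. Thus, with probability $1-o(1)$, the density of $E$ is at most $2^{-\delta n/(2p)}$. Fix such an $R_1$, and note that $E$ does not depend on $R_2$.

Let $\theta$ be the largest density of $E$ in a coset of $\ker R_2$, and put $t=\ceil{12p/\delta}\le q/2$. Let $\mathcal E$ be the set of tuples $(v^1,\dots,v^t)\in Q_{n_1}^t$ for which some $y$ has $y+v^i\in E$ for all $i$. Then
\[|\mathcal E|\le2^{n_1}|E|^t\le2^{(t+1)n_1-6n}.\]
Given $R_2$, choose $v^1,\dots,v^t$ independently and uniformly from $\ker R_2$. Overall, this tuple lies in $\mathcal E$ with probability at least $\E\theta^t$.

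View the tuple as a word of length $n_1$ over the alphabet $\F_2^t$. It can be generated by giving independent uniform letters to $N=\floor{n_1/p}$ fixed parts, and then permuting the word at random. By the Chernoff bound, except with probability $2^t\exp(-N2^{-t}/3)$, each letter is given to at most $2N2^{-t}$ parts and so occurs at most $4n_12^{-t}$ times. The word then has at least
\[(n_1/e)^{n_1}\big/(4n_12^{-t})^{n_1}\ge2^{(t-4)n_1}\]
rearrangements, all equally likely. Since $N\ge n/(2q)$ and $n=k2^{q-1}$, we obtain
\[\E\theta^t\le2^{-n}+2^t\exp\left(-\frac{k2^{q/2}}{12q}\right)\le\frac18\,2^{-2kt},\]
using $t\le q/2$ and $q>q_0$. So $\theta\le4^{-k}$ with probability at least $7/8$.

The average of $g_{U,z}$ over a fibre of $R_1$ is always at most $2^k$, and is at most $X_U+2^{-k}$ for fibres over points outside $E$. Averaging further over $\ker R_2$ gives $\bar g_{U,z}\le X_U+2^{-k}+2^k\theta$, as required.
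\end{proof}

Claims \ref{cl:low} and \ref{cl:high} give \eqref{eq:goal} in Case II when $\beta|U|\le k$. For larger $U$, let $Y_U$ be the fraction of $v\in V$ that satisfy $v\notin V_0$ and $v_U=0$. By \eqref{eq:miss}, $\E Y_U\le2^{-3\beta|U|}$. So by \eqref{eq:sums}, with probability at least $7/8$ we have $Y_U\le2^{r+3-2\beta|U|}$ for all $U$. The set in \eqref{eq:count} lies in a coset of $\{v\in V:v_U=0\}$. Using Claim \ref{cl:kernel} and $2\beta\ell\le D$, for $k<\beta|U|\le\beta\ell$ we get
\[\bar g_{U,z}\le2^k\left(2^{r+3-D}+Y_U\right)\le2^{k+r+4-2\beta|U|}\le2^{r+4-\beta|U|}.\]
This completes \eqref{eq:goal}. Also, by \eqref{eq:miss}, the probability that some $v\in V\setminus V_0$ vanishes on $\ell$ blocks is at most $2^{D+s-\alpha b\ell}\le2^{-D}$.

The failure probabilities above sum to at most $1/2+o(1)$, so we can fix an outcome with all these properties. Choose a set $I$ of $r+3$ coordinates such that $v\mapsto v|_I$ is injective on $V_0$. Let $\mathcal P$ be the partition of $A$ into the fibres of $x\mapsto(Tx,x|_I)$. Distinct points of one fibre differ by a vector in $V\setminus V_0$, which gives condition (i) of Lemma \ref{lem:hash}. Condition (ii) follows from \eqref{eq:count}, \eqref{eq:goal} and the definition of $s$. With $F$ given by that lemma, the map
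\[x\mapsto(Tx,\ x|_I,\ F(x))\]
is $O(\lambda/q)$-Lipschitz, is at most $4n$-to-one on $A$, and has $m+6r+3+\ceil{2\log n}$ output bits.
\end{proof}

\section{Sets with no good injection}\label{sec:lower}

In this section it is convenient to write the cube as $\{-1,1\}^N$. For real vectors $|\cdot|$ is the Euclidean norm, and for matrices $\|\cdot\|$ is the Hilbert--Schmidt norm.

Let $N$ be large, $d=\ceil{\sqrt N}$ and $\tau=N^{-1/40}$. Fix unit vectors $\xi_1,\dots,\xi_N\in\R^d$ with $|\langle\xi_i,\xi_j\rangle|\le\tau^8=N^{-1/5}$ for $i\ne j$. By Hoeffding's inequality, random vectors with entries $\pm d^{-1/2}$ will do. Let $\Xi$ be the matrix with rows $\xi_i$. For $b\in\R^N$ we have $\big||\Xi^{\mathsf T}b|^2-|b|^2\big|\le\tau^8\|b\|_1^2$, and hence
\begin{equation}\label{eq:iso}
\big||\Xi^{\mathsf T}b|-|b|\big|\le\tau^4\|b\|_1.
\end{equation}
Let $0<\rho\le1/2$, let $S\in\R^d$ and $Z\in\R^N$ be independent standard Gaussian vectors, and put
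\[X=\sgn(\rho\,\Xi S+Z),\]
with the sign taken in each coordinate. Given $S$, the bits of $X$ are independent and biased.

For $g:\{-1,1\}^N\to\{-1,1\}$, let $D_ig(x)=\frac12(g(x^{i\to1})-g(x^{i\to-1}))$. The \emph{average sensitivity} and the \emph{bias} of $g$ are
\[I(g)=\sum_i\E|D_ig(X)|\qquad\text{and}\qquad B(g)=\E\left[\E[g(X)\mid S]^2\right].\]

\begin{proof}[Sketch proof of Theorem \ref{thm:lower}]
We take $A$ to contain the typical values of $X$. As $d$ is small, knowing $S$ hardly reduces the entropy of $X$. So in an injection with few spare coordinates, most output bits must be almost unbiased even given $S$. If the injection is $L$-Lipschitz, most output bits also have average sensitivity $O(L)$. We show that these two properties conflict.

If the coordinates of $\Xi S$ were independent, this would be a standard estimate on noise stability. Here they are far from independent, and a function can try to estimate $S$ from $X$ and correct its own bias. However, the gradient of a smoothed function of low sensitivity has small $\ell_1$ norm, and by \eqref{eq:iso} the matrix $\Xi^{\mathsf T}$ is almost an isometry on such vectors. This is enough to recover a differential inequality that holds in the independent case.
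\end{proof}

\begin{theorem}\label{thm:bias}
For all large $N$, all $0<\rho\le1/2$ and all $g:\{-1,1\}^N\to\{-1,1\}$,
\[B(g)\ge e^{-4}\left(\rho^2/32\right)^{4I(g)}-N^{-1/200}.\]
\end{theorem}

We use two standard Gaussian facts. First, if $G$ is scalar or vector valued with $|G|\le1$, and $F(z)=\E\,G(z+\sigma Z)$, then Bessel's inequality for the Hermite polynomials gives
\begin{equation}\label{eq:bessel}
\|\nabla F\|\le1/\sigma\qquad\text{and}\qquad\|\nabla^2F\|\le\sqrt2/\sigma^2.
\end{equation}
Second, let $f:\R^d\to\R$ and $W:\R^d\to\R^d$ be smooth and bounded, with bounded gradients, and put $\delta W(s)=\langle s,W(s)\rangle-\operatorname{div}W(s)$. Then, for the standard Gaussian measure,
\begin{equation}\label{eq:parts}
\E\langle\nabla f,W\rangle=\E[f\,\delta W]\qquad\text{and}\qquad\E(\delta W)^2\le\E|W|^2+\E\|\nabla W\|^2;
\end{equation}
see \cite[Section 1.3]{Nua}.

\begin{proof}[Proof of Theorem \ref{thm:bias}]
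Write $I=I(g)$. We may assume $I\le\log N$, as otherwise the claimed bound is negative. All implicit constants in this proof are absolute. For $0\le u<1$, let
\[F_u(z)=\E\,g\big(\sgn(z+\sqrt{1-u}\,Z)\big)\qquad\text{and}\qquad\Psi(u)=\E\,F_u(\rho\,\Xi S+\sqrt u\,Z)^2.\]
Thus $\Psi(0)=B(g)$. Given $S$, expand $g(X)$ in the orthonormal Hermite polynomials of $Z$, with coefficients $c_\alpha(S)$. Then $\Psi(u)=\sum_\alpha\E[c_\alpha(S)^2]\,u^{\deg\alpha}$, and the same expansion shows that
\[\Psi'(u)=\E|\nabla F_u|^2\qquad\text{and}\qquad\Psi''(u)=\E\|\nabla^2F_u\|^2,\]
where the derivatives are evaluated at $\rho\,\Xi S+\sqrt u\,Z$.

\begin{claim}\label{cl:stab}
For $0<u<1$, we have $\Psi(u)\ge(u/32)^I$.
\end{claim}

\begin{proof}
We have $\Psi(u)=\E[g(X)g(X')]$, where $X'$ is defined using the same $S$ and a Gaussian vector that is $u$-correlated with $Z$. Condition on $S$. Let $\theta=\rho\,\Xi S$, let $v_i$ be the variance of $X_i$, and let $\lambda_i$ be the correlation of $X_i$ and $X_i'$. Write $\varphi$ for the standard normal density. The first Hermite coefficient of $X_i$ is $2\varphi(\theta_i)$, so $\lambda_iv_i\ge4u\varphi(\theta_i)^2$. Also $v_i\le2e^{-\theta_i^2/2}\le8\varphi(\theta_i)$. Hence $\lambda_i\ge uv_i/16$, and
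\[v_i\ln(1/\lambda_i)\le\ln(16/u)+1/e\le\ln(32/u).\]
The Fourier coefficients of $g$ for the conditional product measure satisfy $\sum_T\hat g(T)^2=1$ and $\sum_{T\ni i}\hat g(T)^2=v_i\E[|D_ig|\mid S]$. By Jensen's inequality,
\[\E[g(X)g(X')\mid S]=\sum_T\hat g(T)^2\prod_{i\in T}\lambda_i\ge(u/32)^{\sum_i\E[|D_ig|\,\mid S]}.\]
Now average over $S$ and apply Jensen's inequality again.
\end{proof}

The next claim lets us pass from $u=\rho^2$ to $u=0$.

\begin{claim}\label{cl:ode}
For $0<u\le1/2$, we have $\rho^2(\Psi')^2\le\Psi\cdot(\Psi'+\rho^2\Psi'')+N^{-1/100}$.
\end{claim}

\begin{proof}
Write $F=F_u$. By \eqref{eq:bessel}, $|\nabla F|$ and $\|\nabla^2F\|$ are $O(1)$ everywhere, so $\Psi'$ and $\Psi''$ are $O(1)$. Let $\E_z$ denote expectation over $x=\sgn(z+\sqrt{1-u}\,Z)$, and put $J(z)=\sum_i\E_z|D_ig(x)|$. Note that $\E J(\rho\,\Xi S+\sqrt u\,Z)=I$.

We first bound the derivatives of $F$ in $\ell_1$. Let $\gamma_i=\partial_i\E_zx_i$, and let $p_i$ be the probability of the less likely value of $x_i$. Since $\gamma_i=\operatorname{Cov}(x_i,Z_i)/\sqrt{1-u}$, we have $\gamma_i^2\le8p_i$. Now $\partial_iF=\gamma_i\E_zD_ig$, so
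\[\|\nabla F\|_1=O(J).\]
Call $i$ \emph{active} at $z$ if $|\partial_iF(z)|>\tau$. There are $O(\tau^{-2})$ active coordinates, and each has $\gamma_i>\tau$. For $j\ne i$,
\[|\partial_i\partial_jF|=\gamma_i\gamma_j|\E_zD_iD_jg|\le\frac{\gamma_i\gamma_j}{2p_i}\E_z|D_jg|\le\frac{4\gamma_j}{\gamma_i}\E_z|D_jg|.\]
Together with $\partial_i^2F=O(1)$, this gives
\begin{equation}\label{eq:row}
\|\nabla\partial_iF\|_1=O((1+J)/\tau)\qquad\text{for active }i.
\end{equation}

Now fix $Z$, and regard everything as a function of $s\in\R^d$ through $z=\rho\,\Xi s+\sqrt u\,Z$. Let $f(s)=F(z)$ and $a=\nabla F(z)$, so that $\nabla f=\rho\,\Xi^{\mathsf T}a$. Put
\[\tilde a_i=\sgn(a_i)\max\{|a_i|-\tau,0\}\qquad\text{and}\qquad V(s)=\Xi^{\mathsf T}\tilde a.\]
By \eqref{eq:iso}, every $b$ supported on the active coordinates has $|\Xi^{\mathsf T}b|=(1+O(\tau^3))|b|$. Also $|a-\tilde a|^2\le\tau\|a\|_1=O(\tau J)$. Applying \eqref{eq:iso} to $a-\tilde a$ as well, we find that $|V|=O(1)$ and
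\begin{equation}\label{eq:V}
|\Xi^{\mathsf T}a-V|+\big||V|-|a|\big|=O\big(\sqrt\tau(1+J)\big).
\end{equation}
The field $V$ is Lipschitz, and almost everywhere $\nabla V=\rho\,\Xi^{\mathsf T}H\Xi$, where $H$ is $\nabla^2F$ with its inactive rows replaced by zero. The columns of $H\Xi$ are supported on the active coordinates, so $\|\Xi^{\mathsf T}H\Xi\|\le(1+O(\tau^3))\|H\Xi\|$. Applying \eqref{eq:iso} and \eqref{eq:row} to the $O(\tau^{-2})$ active rows gives $\|H\Xi\|\le\|H\|+O(\tau^2(1+J))$. Therefore
\begin{equation}\label{eq:gradV}
\|\nabla V\|\le\rho\|\nabla^2F\|+O\big(\tau^2(1+J)\big).
\end{equation}

We control only the first moment of $J$, so we smooth $V$ before using \eqref{eq:parts}. Let $S'$ be an independent copy of $S$, and let
\[W(s)=\E_{S'}V(s\cos\tau+S'\sin\tau).\]
Then $|W|=O(1)$. We estimate $W-V$ by the rotation argument of Maurey and Pisier \cite{Pis}. At each time $t$, the position and velocity of the path $S\cos t+S'\sin t$ are independent standard Gaussians. So, taking expectations over both $S$ and $Z$ from now on,
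\begin{equation}\label{eq:W}
\E|W-V|\le\tau\,\E\|\nabla V\|=O(\tau(1+I)).
\end{equation}
Next, $\|\nabla W\|$ is at most the corresponding average of the right side of \eqref{eq:gradV}, and it is also $O(1/\tau)$ by \eqref{eq:bessel}. So it is at most an average of $\rho\|\nabla^2F\|$, plus a non-negative error which is $O(1/\tau)$ everywhere and has mean $O(\tau^2(1+I))$. This error has second moment $O(\tau(1+I))$. As the averaging does not increase the $L^2$ norm,
\begin{equation}\label{eq:gradW}
\left(\E\|\nabla W\|^2\right)^{1/2}\le\rho\sqrt{\Psi''}+O\big(\sqrt{\tau(1+I)}\big).
\end{equation}

Put $\zeta=\sqrt\tau(1+I)=O(N^{-1/80}\log N)$. From \eqref{eq:V}, \eqref{eq:W} and \eqref{eq:gradW},
\[\E\langle\nabla f,W\rangle=\rho\Psi'+O(\zeta),\qquad\E|W|^2=\Psi'+O(\zeta),\qquad\E\|\nabla W\|^2\le\rho^2\Psi''+O(\zeta).\]
Since $\E f^2=\Psi$, applying \eqref{eq:parts} for each $Z$ and then Cauchy--Schwarz gives
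\[\rho^2(\Psi')^2\le\Psi\cdot(\Psi'+\rho^2\Psi'')+O(\zeta).\qedhere\]
\end{proof}

For $0\le t\le2$, let $\psi(t)=\Psi(\rho^2t)+N^{-1/200}$ and $y(t)=\ln\psi(t)$. As $\psi',\psi''\ge0$, Claim \ref{cl:ode} gives $(\psi')^2\le\psi(\psi'+\psi'')+\psi^2$, that is, $y''+y'+1\ge0$. So $e^t(y'(t)+1)$ is non-decreasing, and $y'(t)+1\le e(y'(t+1)+1)$ for $0\le t\le1$. Integrating,
\[y(1)-y(0)+1\le e\big(y(2)-y(1)+1\big).\]
Since $y(2)\le\ln2$, we get $y(0)\ge(1+e)y(1)-4$. Hence $\psi(0)\ge e^{-4}\Psi(\rho^2)^4$, and the theorem follows from Claim \ref{cl:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=n-k$ and $\rho^2=k/(4n)$. Write $H$ for Shannon entropy, and let $h=H(X_1\mid S)$, which depends only on $\rho$. By the data processing inequality, $1-h\le\frac12\log(1+\rho^2)\le\rho^2$. So $h\ge\max\{3/4,m/n\}$. Take
\[N=\floor{(m-2n^{0.95})/h},\]
so that $m/2\le N\le\min\{n,4m/3\}$. Let $\mu_s$ be the law of $X$ given $S=s$, and put
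\[A_0=\left\{x:\mu_s(x)\ge2^{-hN-n^{0.95}}\text{ for some }s\in\R^d\right\}.\]

We first bound the size of $A_0$. For every $s$, the probability $\mu_s(x)$ is at most the probability that the affine subspace $Z+\Xi\R^d$ meets the open orthant with signs $x$. A $d$-dimensional space is cut by $N$ hyperplanes into at most $(N+1)^d$ cells, so $\sum_x\sup_s\mu_s(x)\le(N+1)^d$. The closed neighbourhood of $A_0$ therefore has at most $(N+1)^{d+1}2^{hN+n^{0.95}}\le2^m$ points. View $\{-1,1\}^N$ as a subcube of $Q_n$, and let $A$ be any set of size $2^m$ containing this neighbourhood.

Next we show that $\P(X\notin A_0)\le1/n$. Given $S$, the variable $Y=-\log\mu_S(X)$ is a sum of $N$ independent terms with uniformly bounded fourth moments. So it is within $\frac12n^{0.95}$ of $\E[Y\mid S]$ except with probability $O(n^{-1.8})$. The variable $\E[Y\mid S]$ has mean $hN$, and is the sum over $i$ of a fixed Lipschitz function of $\rho\langle\xi_i,S\rangle$. The operator norm of $\Xi$ is at most $(1+N^{4/5})^{1/2}$, so $\E[Y\mid S]$ is an $O(n^{0.9})$-Lipschitz function of $S$. By Gaussian concentration, it is within $\frac12n^{0.95}$ of $hN$ except with probability $\exp(-\Omega(n^{0.1}))$. This gives the bound.

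Now let $\phi:A\to\{-1,1\}^{m+r}$ be an injection which sends adjacent points to points at distance at most $L$. Note that $L\ge1$. Extend $\phi$ arbitrarily to the rest of $\{-1,1\}^N$, and let $\phi_1,\dots,\phi_{m+r}$ be its output bits. All neighbours of points in $A_0$ lie in $A$, so
\[\sum_jI(\phi_j)\le N\big(L+n\P(X\notin A_0)\big)\le2LN\le3Lm.\]
Hence at least $m/2$ output bits have $I(\phi_j)\le6L$.

Since $\phi$ is injective on $A_0$, Fano's inequality gives $H(X\mid\phi(X))\le2$. A random sign with mean $b$ has entropy at most $1-b^2/2$, so
\[hN=H(X\mid S)\le2+\sum_jH(\phi_j(X)\mid S)\le2+m+r-\frac12\sum_jB(\phi_j).\]
Applying Theorem \ref{thm:bias} to the output bits of low sensitivity,
\[\frac m4\left(e^{-4}\left(\frac k{128n}\right)^{24L}-N^{-1/200}\right)\le r+3n^{0.95}.\]
As $m\ge\eps n$, this implies
\[\left(\frac k{128n}\right)^{24L}=O_\eps\left(\left(\frac{r+1}{2n}\right)^{1/200}\right).\]
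Taking logarithms and using $L\ge1$, we obtain $\log(2n/(r+1))=O_\eps(L\log(2n/k))$.
\end{proof}

\section{Open Problems}\label{sec:open}

Our theorems cover sets of size $2^{\Omega(n)}$. For smaller sets, comparing the sizes of balls gives a second obstruction, and we do not know how the two interact.

\begin{problem}
For $m=o(n)$, what is the least $L$ such that every subset of $Q_n$ of size $2^m$ has an $L$-Lipschitz bijection onto $Q_m$? Is it always $O(\log n)$?
\end{problem}

The sets in Theorem \ref{thm:lower} come from a source with long-range dependence, which is designed separately for each length. It would be interesting to know whether the same behaviour occurs for more structured sources and sets.

\begin{problem}
Can every stationary ergodic binary source of positive entropy be compressed to its entropy rate, with vanishing error probability, by maps with bounded Lipschitz constant?
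\end{problem}

\begin{problem}
Does every monotone subset of $Q_n$ of size $2^m$, where $m\ge\eps n$, have an $O_\eps(1)$-Lipschitz bijection onto $Q_m$?
\end{problem}

\end{document}
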